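\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Prob}{\mathop{\rm Prob}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Mass Ordering in the Seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abelian family symmetries fix the orders of magnitude in the seesaw
matrix, but leave the mass splittings to unknown prefactors. We show that
when the prefactors of the heavy Majorana matrix are complex Gaussian, the
squared light masses are distributed exactly as the eigenvalues of a mixture
of real inverse Wishart matrices. It follows that, for every Dirac matrix
and any number of singlets, the inverted ordering has probability at most
$1/9$, and the measured ratio of splittings favors the normal ordering by
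more than $220$ to $1$. Both inequalities are optimal. We also find a
universal law for hierarchical couplings, and an optimal bound for Majorana
matrices with zeros.
\end{abstract}

\section{Prefactor Story}
In 1979, Froggatt and Nielsen~\cite{FN} traced the hierarchies of quark
masses to the charges of a broken Abelian symmetry. Each coupling became a
power of a small parameter $\lambda$, times a number of order one about
which the symmetry says nothing.

Two decades later, Irges, Lavignac and Ramond~\cite{ILR} applied this idea
to the seesaw~\cite{SEESAW}. As Ramond explains in Ref.~\cite{RAMOND}, the
singlet charges drop out of the light mass matrix, whose powers of $\lambda$
are set by the lepton doublets alone. Their charges gave a large atmospheric
angle, and a small solar angle which experiment has since excluded. The
general argument survives, and so does a difficulty noted there: to obtain
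the mass splittings, one has to choose the prefactors.

At about the same time, Hall, Murayama and Weiner~\cite{HMW} proposed to
draw such numbers at random. Haba and Murayama~\cite{HM} asked that their
measure be independent of the basis, and Lu and Murayama~\cite{LM} showed that
independent entries then force it to be Gaussian. In the absence of charges,
Fortin, Giasson and Marleau~\cite{FGM} wrote the density of the three masses
as a nine-dimensional integral. By numerical integration they found an
inverted spectrum in $4.2\%$ of cases. Related ensembles are studied in
Refs.~\cite{OTHERS}.

Unequal charges destroy basis independence, and models which have them
have been examined by sampling, one assignment after another, from the early
comparisons~\cite{AFM} to the recent Bayesian analyses~\cite{SCANS,YZ}. The
normal ordering is the usual outcome. A scan cannot tell, however, whether
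some untried set of charges, or some other Yukawa texture, would reverse it.

In this paper we settle that question with inequalities which hold for all
Dirac matrices at once, without any expansion in $\lambda$. The main result
is Eq.~(\ref{main}), and it rests on the exact representation (\ref{real})
of the light spectrum.

\section{Seesaw Neutrinos}
Take three lepton doublets and $N$ singlets, with a $3\times N$ Dirac matrix
$D$ and a symmetric Majorana matrix $M$. Up to a sign, the light neutrino mass matrix is
\be m_\nu=DM^{-1}D^t\ .\ee
We assume that $D$ has rank two or three, as is needed for two splittings.
When no coupling is forbidden, Abelian family symmetries give
\be D=\Lambda_L Y\Lambda_N^t\ ,\qquad M=\Lambda_N Z\Lambda_N^t\ ,\label{fn}\ee
where the diagonal matrices $\Lambda_{L,N}$ hold the mass scales and the
powers of $\lambda$, while $Y$ and $Z$ hold the prefactors.

For the main result we keep only the second of these relations. We let
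$\Lambda_N$ be any invertible matrix and leave $D$ arbitrary. It may have
zeros, charges of both signs, or relations to the quark masses. Then
\be m_\nu=gZ^{-1}g^t\ ,\qquad g=D(\Lambda_N^t)^{-1}\ .\label{g}\ee
Non-canonical kinetic terms merely change $g$. Our one statistical
assumption is that the complex symmetric matrix $Z$ is independent of $g$,
with the basis-independent Gaussian measure
\be e^{-\Tr ZZ^\dagger}\,dZ\ .\label{gauss}\ee
Only mass ratios enter our bounds, so they are the same for any density that
depends on $\Tr ZZ^\dagger$ alone, such as the flat measure on a ball.

\section{Experimental Status}
Order the masses as $m_1\le m_2\le m_3$, write $x_i=m_i^2$, and define
\be \xi=\frac{x_3-x_2}{x_3+x_2-2x_1}\ ,\qquad 0\le\xi\le1\ .\ee
The ordering is inverted when the upper gap $x_3-x_2$ is the smaller of the
two, that is when $\xi<1/3$.

Oscillations measure the ratio $r$ of the larger to the smaller adjacent gap.
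The splittings quoted in Ref.~\cite{NUFIT} give $r\simeq32$ for either
ordering, which leaves two values of $\xi$,
\be \xi_N=\frac{r}{r+2}\simeq\frac{16}{17}\ ,\qquad
\xi_I=\frac1{2r+1}\simeq\frac1{65}\ .\ee
With the advent of JUNO~\cite{JUNO}, a global fit prefers the first at a
nominal $3.8\sigma$~\cite{FIT}, although the significance depends on which
data are combined~\cite{MP}.

If a theory gives $\xi$ the density $p(\xi)$, its odds for the normal
ordering, once $r$ is known, are
\be
\Omega=\frac{p(\xi_N)\,|d\xi_N/dr|}{p(\xi_I)\,|d\xi_I/dr|}
=\frac{p(\xi_N)}{p(\xi_I)}\left(\frac{2r+1}{r+2}\right)^2 .\label{odds}
\ee

\section{A Real Seesaw}
The seesaw is complex and quadratic in $g$. We now trade it for a product of
real matrices. For a complex symmetric $n\times n$ matrix $z$, let $[z]$ be
the diagonal matrix of eigenvalues of $zz^\dagger$. We write $X\doteq X'$
when the eigenvalues of two random matrices have the same joint law.
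Throughout, $U$ and $V$ are Haar distributed in $U(n)$, $O$ is Haar
distributed in $O(n)$, and they are independent of each other and of
everything else. Angular brackets denote averages.

We need two classical facts about the zonal polynomials $\phi_\kappa$. These
are labeled by partitions $\kappa$ with at most $n$ parts, and we normalize
them to one at the unit matrix.
\begin{itemize}
\item They form a basis for the symmetric polynomials in $n$ eigenvalues.
For real symmetric $B,X\ge0$ they obey~\cite{MUIR}
\be \av{\phi_\kappa(BOXO^t)}=\phi_\kappa(B)\,\phi_\kappa(X)\ .\label{james}\ee
\item Under $z\to gzg^t$, the holomorphic polynomials in $z$ split into
representations of $GL(n,\mathbb C)$, one for each $\kappa$, which are
irreducible and inequivalent under $U(n)$. They have bases
$p_{\kappa\alpha}$, in which $U(n)$ acts unitarily, such that~\cite{FK}
\be
\sum_\alpha|p_{\kappa\alpha}(z)|^2=c_\kappa\,\phi_\kappa([z])\ ,\qquad
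\sum_{\kappa,\alpha}p_{\kappa\alpha}(z)\overline{p_{\kappa\alpha}(J)}
=e^{\Tr zJ^\dagger}\ ,\label{fk}
\ee
where $J$ is any symmetric matrix and the constants $c_\kappa$ are positive.
\end{itemize}

Fix $z$ and any complex $n\times n$ matrix $g$, possibly singular. By the
first of Eqs.~(\ref{fk}), the average of $\phi_\kappa([gUzU^tg^t])$ is a
Hermitian form in the vector $p_{\kappa\alpha}(z)$, and this form is invariant
under $U(n)$. By Schur's lemma it is a multiple of $\phi_\kappa([z])$.
Setting $z=1$ determines the multiple:
\be
\av{\phi_\kappa([gUzU^tg^t])}=\av{\phi_\kappa(B)}\phi_\kappa([z])\ ,\qquad
B=[gVV^tg^t]\ .
\ee
By Eq.~(\ref{james}), the right-hand side is also the average of
$\phi_\kappa(BO[z]O^t)$. The two sets of eigenvalues are bounded and give the
same average to every symmetric polynomial, so they have the same law:
\be [gUzU^tg^t]\doteq B^{1/2}O[z]O^tB^{1/2}\ .\label{transfer}\ee
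This identity is a probabilistic form of the relation, due to
Flensted-Jensen~\cite{FJ}, between the spherical functions of a complex group
and those of its split real form. Analogous equivalences are known for
$gzg^t$ with $g$ real and $z$ real antisymmetric~\cite{KFI}.

Let $W_n$ be a real symmetric positive matrix with density proportional to
$e^{-\Tr W}$, that is, a Wishart matrix with $n+1$ degrees of freedom. Its
eigenvalues $y_i$ have density proportional to $\Delta(y)e^{-\sum y_i}$, where
$\Delta(y)=\prod_{i<j}|y_i-y_j|$. The volume element of complex symmetric
matrices, in terms of their squared singular values, is also
$\Delta(y)\,dy$~\cite{HM,FGM}. Hence $[Z]\doteq W_N$, and $O[Z^{-1}]O^t$ has
the law of $W_N^{-1}$.

Return to Eq.~(\ref{g}), with $g$ fixed and of rank $k$. The law of $Z^{-1}$
is invariant under $Z^{-1}\to UZ^{-1}U^t$. Without changing the law of the
non-zero masses, we may therefore replace $g$ by the diagonal $N\times N$
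matrix which holds its $k$ singular values, and use Eq.~(\ref{transfer}) with
$n=N$. Almost surely $B$ has exactly $k$ non-zero entries, since the relevant
minor of $VV^t$ is real-analytic in $V$ and equals one at $V=1$.

Only a $k\times k$ corner of $W_N^{-1}$ then enters. It is the inverse of
$W'=W_{11}-W_{12}W_{22}^{-1}W_{21}$, in block notation. The change of
variables $W_{11}\to W'$ has unit Jacobian, the condition $W>0$ becomes
$W'>0$ and $W_{22}>0$, and $\Tr W$ is $\Tr W'$ plus terms free of $W'$. Thus
$W'$ has the law of $W_k$, whatever $N$ may be. Dropping the zero entries of
$B$, we conclude that {\it the non-zero squared masses are distributed exactly as}
\be {\rm diag}(x_i)\doteq B^{1/2}\,W_k^{-1}B^{1/2}\ ,\label{real}\ee
{\it with $B$ independent of $W_k$.} The charges, the Dirac couplings and the
number of singlets appear only in $B$.

We shall not need the law of $B$. Let $H$ be any random invertible real
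matrix independent of $W_k$, and put $C=(HH^t)^{-1}$. At fixed $H$, the matrix
$X=HW_kH^t$ has density proportional to $(\det C)^{(k+1)/2}e^{-\Tr CX}$. Write
$X=s\,O\,{\rm diag}(w)\,O^t$ with $\sum w_i=1$. The volume element is
proportional to $s^{k(k+1)/2-1}\Delta(w)\,ds\,dw\,dO$. Integrating over $s$ and $O$, we find
that the normalized eigenvalues have the density
\be
\Delta(w)\,{\cal L}(w)\ ,\qquad {\cal L}(w)\propto
\av{\frac{(\det C)^{(k+1)/2}}{\big(\sum_iw_i\,(O^tCO)_{ii}\big)^{k(k+1)/2}}}\ .
\label{shape}
\ee
The function ${\cal L}$ is finite for $w_i>0$, because the sum in the
denominator is at least $(\min w_i)\Tr C$. It is symmetric, because permutations
can be absorbed in $O$. It is convex, being an average of negative powers of
positive linear forms.

Now move $w$ so that its largest entry does not decrease and its smallest
does not increase. For $k\le3$ the new point majorizes the old one, which
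then lies in the convex hull of the permutations of the new point~\cite{MO}.
Symmetry and convexity give the one property we use: {\it ${\cal L}$ cannot
decrease when the eigenvalues are spread apart.}

\section{Theories}
We can now answer three questions:
\begin{itemize}
\item Can any Dirac matrix make the inverted ordering likely?
\item How rare does it become when the couplings are hierarchical?
\item What remains if the Majorana matrix has zeros?
\end{itemize}

\subsection{An Arbitrary Dirac Matrix}
Suppose first that $k=3$. By Eq.~(\ref{real}), the density (\ref{shape})
applies, with $H=B^{-1/2}$, to the normalized {\it inverse} squared masses
$w_i=x_i^{-1}/\sum_jx_j^{-1}$. They satisfy $w_1>w_2>w_3$, and we write
\be
w_1=\frac{1+u}3\ ,\qquad w_2=\frac13-\frac{u(1-3v)}6\ ,\qquad
w_3=\frac13-\frac{u(1+3v)}6\ ,\label{uv}
\ee
with $0<v<1$ and $0<u<2/(1+3v)$. Their differences are $uv$ and
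$u(1\pm v)/2$, so that
\be \Delta(w)\,dw\propto u^4v(1-v^2)\,du\,dv\ ,\label{vol}\ee
while
\be
\xi=\frac{w_1(w_2-w_3)}{w_2(w_1-w_3)+w_3(w_1-w_2)}
=\frac{2v(1+u)}{2-u+3uv^2}\ .
\ee
We want curves along which $\xi$ grows while the $w_i$ spread apart. They are
the curves of constant $\sigma=v/\xi$. Solving for $u$ gives
\be
v=\sigma\xi\ ,\qquad u=\frac{2(1-\sigma)}{K}\ ,\qquad K=1+2\sigma-3v^2\ .
\label{curves}
\ee
At fixed $v$, as $u$ covers its range, $\sigma$ falls monotonically from $1$
to $v$. Hence $(\sigma,\xi)$ covers the open unit square exactly once, and
there $K>(1-\sigma)(1+3\sigma)>0$.

At fixed $v$ we have $|\partial u/\partial\sigma|=6(1-v^2)/K^2$, and at fixed
$\sigma$ we have $dv=\sigma\,d\xi$. Eqs.~(\ref{shape}) and (\ref{vol}) therefore give
\be
\frac{p(\xi)}{\xi}\propto\int_0^1d\sigma\;\sigma^2(1-\sigma)^4\;
\frac1{K^4}\left(\frac{1-v^2}{K}\right)^2{\cal L}(w)\ .\label{density}
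\ee
Increase $\xi$ at fixed $\sigma$. Then $v$ increases and $K$ decreases, and so does
\be \frac K{1-v^2}=3-\frac{2(1-\sigma)}{1-v^2}\ .\ee
By Eq.~(\ref{curves}), $u$ increases. By Eq.~(\ref{uv}), $w_1$ then rises and
$w_3$ falls, so ${\cal L}$ does not decrease. Thus no factor in the integrand of
Eq.~(\ref{density}) decreases.

For $k=2$ the lightest neutrino is massless, and $\xi=w_2-w_3$, where $w_2$ and
$w_3$ are the two normalized inverse squared masses. Eq.~(\ref{shape}) reads
$p(\xi)\propto\xi\,{\cal L}$, and again ${\cal L}$ does not decrease with $\xi$.

In both cases, {\it $p(\xi)/\xi$ is a non-decreasing function of $\xi$.} This
property survives any average over $g$. It says that $\xi^2$ has a
non-decreasing density on the unit interval, so that
\be \Prob(\xi<t)\le t^2\ .\label{cdf}\ee
Setting $t=1/3$, and using $p(\xi_N)/p(\xi_I)\ge\xi_N/\xi_I$ in
Eq.~(\ref{odds}), we reach our main result: {\it with the Majorana prefactors
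(\ref{gauss}), for any number of singlets, any invertible $\Lambda_N$, and any
Dirac matrix of rank at least two,}
\be
\Prob({\rm inverted})\le\frac19\ ,\qquad
\Omega\ge r\left(\frac{2r+1}{r+2}\right)^3\ .\label{main}
\ee
For $r=32$ the second bound is $223.6$.

Neither inequality can be improved. Take two singlets, and let the two columns
of $g$ be orthonormal. Then $B=1$, the function ${\cal L}$ is constant,
$p(\xi)=2\xi$, and both become equalities. The value $4.2\%$ of
Ref.~\cite{FGM} belongs to one member of our class, namely $N=3$ with Gaussian
$g$, and it respects the bound.

Eq.~(\ref{cdf}) also shows that a small solar gap needs no tuning of the
prefactors. In every one of these models, a normal spectrum with $r\ge32$ has
probability at least $1-(16/17)^2$, or $11\%$. An inverted spectrum with
$r\ge32$ has probability at most $1/65^2$, or $0.024\%$.

\subsection{A Hierarchical Model}
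Grand unification suggests that the Dirac masses are as hierarchical as those
of the up quarks, and unequal doublet charges have a similar effect. Consider then
\be
m_\nu=d\,\hat m\,d\ ,\qquad d={\rm diag}(d_1,d_2,d_3)\ ,\qquad
\eta=\frac{d_1^2+d_2^2}{d_3^2}\to0\ .
\ee
Here $\hat m$ is an invertible symmetric matrix with {\it any} fixed law
invariant under $\hat m\to U\hat mU^t$, Gaussian or not. Eq.~(\ref{g}) with
$k=3$ is of this form, the $d_i$ being the singular values of $g$ and $\hat m$
a corner of $Z^{-1}$. So is Eq.~(\ref{fn}) with basis-independent prefactors,
$N\ge3$ and $d=\Lambda_L$.

Set $d_3=1$, fix $0<t<1$, and let $R^2=(1+t)/(1-t)$. The event $\xi<t$ implies
$m_3<Rm_2$, and is equivalent to it when $m_1=0$. Write
\be \hat m=\begin{pmatrix}A&b\\ b^t&c\end{pmatrix}\ ,\ee
with $A$ a $2\times2$ block. For a unit vector $e\in\mathbb C^2$, the two roots
$\zeta_\pm$ of $e^tAe+2\zeta\,e^tb+c\,\zeta^2$ give the null directions of
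$\hat m$ in a plane. Invariance under the unitary group of that plane makes
their mean density uniform on the Riemann sphere, as in the familiar
counting of random zeros by symmetry~\cite{EK}. Therefore
\be \av{\hbox{number of roots with }|\zeta|>s}=\frac2{1+s^2}\ .\label{roots}\ee

We first derive a crude bound. Let $S=A-bb^t/c$. Subtracting a matrix of rank
one from $m_\nu$ leaves only the block $d_iS_{ij}d_j$, so $m_2\le\eta\|S\|$,
while $m_3\ge|c|$. The norm $\|S\|$ is at most three times the largest value
of $|e^tSe|$ for $e=(1,0)$, $(0,1)$ and $(1,1)/\sqrt2$. Since
$e^tSe/c=-(\zeta_+-\zeta_-)^2/4$, the event $\xi<t$ requires a root with
$|\zeta|^2>1/(3R\eta)$ for one of these three vectors. By Eq.~(\ref{roots}),
\be \Prob(\xi<t)\le18R\,\eta\ .\ee
This holds for every invariant law. By dominated convergence, it is now enough
to find the limit of $\Prob(\xi<t)/\eta$ at fixed singular values of $\hat m$.

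In that case $\hat m$ runs over a compact orbit of $U(3)$. Where $c=0$ we have
$b\neq0$, because $\hat m$ is invertible. A small rotation of the third axis
towards $e$, with complex parameter $\epsilon$, shifts $c$ by
$2\epsilon\,e^tb$. So zero is a regular value of $c$. By the coarea formula,
the law of $(b,c)$ near $c=0$ has the form $d\nu_c(b)\,d^2c$, with finite
measures $\nu_c$ which are weakly continuous in $c$ and invariant under $U(2)$.

Deleting the entry $c$ from $m_\nu$ shows that $m_2=O(\sqrt\eta)$, so our event
requires $c=\sqrt\eta\,\gamma$ with $\gamma$ bounded. Along any sequence on which
$d_i^2/\eta\to\alpha_i$ for $i=1,2$,
\be
\frac{m_\nu}{\sqrt\eta}\to\begin{pmatrix}0&\beta\\ \beta^t&\gamma\end{pmatrix}\ ,
\qquad \beta_i=\sqrt{\alpha_i}\,b_i\ .
\ee
The singular values of this matrix obey $m_1=0$, $m_3-m_2=|\gamma|$ and
$m_2m_3=|\beta|^2$. The event becomes the disc
$|\gamma|^2<(R+R^{-1}-2)|\beta|^2$, whose boundary has measure zero. Using
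$\alpha_1+\alpha_2=1$ and the symmetry between $b_1$ and $b_2$, we get the same
limit for all sequences,
\be \frac{\Prob(\xi<t)}\eta\to(R+R^{-1}-2)\;\pi\!\int|b_1|^2\,d\nu_0\ .\ee

The remaining integral is fixed by Eq.~(\ref{roots}). Take $e=(1,0)$ and
$s\to\infty$. A root beyond $s$ requires $c=\gamma/s$ with $\gamma$ bounded. The
two roots, divided by $s$, then tend to $0$ and $-2b_1/\gamma$, so one of them
counts when $|\gamma|<2|b_1|$. Multiplying Eq.~(\ref{roots}) by $s^2$ gives
$4\pi\int|b_1|^2d\nu_0=2$. The singular values of $\hat m$ have dropped out, and
\be \frac{\Prob(\xi<t)}{\eta}\to\frac1{\sqrt{1-t^2}}-1\ .\label{universal}\ee
In particular, {\it for every basis-independent law of $\hat m$,}
\be
\Prob({\rm inverted})=\left(\frac3{\sqrt8}-1+o(1)\right)
\frac{d_1^2+d_2^2}{d_3^2}\ .\label{rare}
\ee
In the models (\ref{fn}), the ratios of the doublet suppression factors thus determine
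this probability to leading order, including its coefficient $0.061$.

For the Gaussian measure (\ref{gauss}), the left-hand side of
Eq.~(\ref{universal}) is convex in $t^2$, so its derivative converges as well.
Hence $p(\xi)/\eta\to\xi(1-\xi^2)^{-3/2}$, and Eq.~(\ref{odds}) gives
$\Omega\to r^{5/2}\simeq5800$. These odds are conditional on the observed
$r$, which itself becomes improbable as $\eta\to0$.

\subsection{A Model with Zeros}
Holomorphy can forbid entries of $M$. This happens to the $33$ entry in the
model of Ref.~\cite{ILR}, and Eq.~(\ref{gauss}) then fails. We can instead let the
Dirac prefactors supply the randomness. Keep the first of Eqs.~(\ref{fn}),
give $Y$ independent complex Gaussian entries with $\av{|Y_{ai}|^2}=1$, and
let $M$ be any invertible symmetric matrix independent of $Y$. With $n=2$ or
$3$ doublets and $N\ge n$,
\be
m_\nu=\Lambda_Lz\Lambda_L^t\ ,\qquad z=Y\mu Y^t\ ,\qquad
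\mu=\Lambda_N^tM^{-1}\Lambda_N\ .
\ee
By the invariance of $Y$, we may take $\mu$ and a symmetric source $J$ to be
diagonal, with non-negative entries $\mu_i$ and $J_a$. For small $J$, Gaussian
integration gives
\be
\av{e^{2\,{\rm Re}\Tr zJ^\dagger}}=\prod_{a,i}(1-4J_a^2\mu_i^2)^{-1/2}
=\av{e^{\Tr T[J]}}\ ,\qquad T=2G\mu^2G^t\ ,\label{mgf}
\ee
where $G$ is a {\it real} $n\times N$ matrix of standard Gaussians.

For any random symmetric $z'$ with a basis-independent law, Eqs.~(\ref{fk})
and Schur orthogonality give
\be
\av{e^{2\,{\rm Re}\Tr z'J^\dagger}}
=\sum_\kappa a_\kappa\av{\phi_\kappa([z'])}\phi_\kappa([J])\ ,\label{series}
\ee
with universal constants $a_\kappa>0$. All terms are non-negative. Choosing for $z'$ an
$n\times n$ matrix with the measure (\ref{gauss}) yields
$e^{\Tr Q}=\sum_\kappa a_\kappa\av{\phi_\kappa(W_n)}\phi_\kappa(Q)$ for all $Q\ge0$.

Next choose $z'$ with $[z']\doteq T^{1/2}W_nT^{1/2}$. The laws of $W_n$ and $T$
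are orthogonally invariant, so Eq.~(\ref{james}) turns the right-hand side of
Eq.~(\ref{series}) into
\be
\sum_\kappa a_\kappa\av{\phi_\kappa(W_n)}\av{\phi_\kappa(T[J])}
=\av{e^{\Tr T[J]}}\ .
\ee
By Eq.~(\ref{mgf}), $z$ and $z'$ have the same finite generating function near
$J=0$, and hence the same law. Eq.~(\ref{transfer}) with $g=\Lambda_L$ now gives
\be [m_\nu]\doteq HW_nH^t\ ,\qquad H=B^{1/2}OT^{1/2}\ .\ee

This time Eq.~(\ref{shape}) applies to the squared masses themselves,
$w_i=x_i/\sum_jx_j$. For $n=3$, fix $w_1$. Then
$w_{3,2}=w_1+(1-3w_1)(1\pm\xi)/2$ spread apart as $\xi$ runs from $0$ to $1$,
and $\Delta(w)\propto\xi(1-\xi^2)$. So $p(\xi)$ is the density
$4\xi(1-\xi^2)$ times a non-decreasing function, and
$\Prob(\xi<t)\le2t^2-t^4$. It follows that {\it with Gaussian Dirac prefactors,
for any doublet charges and any invertible Majorana matrix,}
\be \Prob({\rm inverted})\le\frac{17}{81}\ .\label{second}\ee
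This constant is optimal too. For $\Lambda_L=1$ and $\mu=1/\sqrt{2N}$, the matrix
$T$ tends to the unit matrix as $N\to\infty$, and the spectrum tends to that of
$W_3$, which gives equality. This is the spectrum of a Gaussian light mass matrix,
for which Ref.~\cite{FGM} reports $21.0\%$, in agreement with $17/81$.

The case $n=2$ describes the $\mu$--$\tau$ block which dominates the mass matrix
of Refs.~\cite{ILR,RAMOND}. Here $p(\xi)\propto\xi\,{\cal L}$, with
$\xi=(x_3-x_2)/(x_3+x_2)$, and Eq.~(\ref{cdf}) holds again. The two masses of
that block therefore satisfy
\be \Prob(m_2/m_3<q)\ge\frac{4q^2}{(1+q^2)^2}\ ,\qquad 0<q<1\ .\ee
The split obtained there by a choice of prefactors, $q\simeq0.17$, arises
more than one time in ten, whatever the heavy sector.

\section{Outlook}
The seesaw prefers the normal ordering as soon as either of its two matrices
has Gaussian prefactors, however the other is arranged. The probability of an
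inverted spectrum is at most $1/9$ when it is the Majorana matrix, and at most
$17/81$ when it is the Dirac matrix. Some such hypothesis is needed. An exact
$L_e-L_\mu-L_\tau$ symmetry puts zeros in both matrices and gives $\xi=0$, and a
measure which is merely basis independent can be concentrated on an inverted
spectrum.

Our statements concern tree-level masses, and the odds use the ratio of the
splittings but not the mixing angles. The bounds (\ref{main}) and
(\ref{second}) are not claimed for real or log-normal prefactors. Equality in
Eq.~(\ref{main}) was reached with two singlets, and the best constants at fixed
$N\ge3$ remain to be found. Should the ordering turn out to be inverted after
all, no choice of Dirac couplings could make it the likely outcome of a
Gaussian Majorana sector, and we would have good reason to look for structure
among the right-handed neutrinos.

\end{document}
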